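\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\KM}{\mathrm{K}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem*{defi*}{Definition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\title{A short proof of Kato-Kuzumaki's $C_{d+1}^{d+1}$ property\\
for function fields over $d$-local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the function field of a curve over a $d$-local field whose $1$-local residue field is $p$-adic, and let $Z\subseteq\mathbf{P}^n_K$ be a hypersurface of degree $m$. A theorem of Gambardella states that if $m^{d+1}\leq n$, then the Milnor $\KM$-group $\KM_{d+1}(K)$ is generated by norms from the finite extensions over which $Z$ has a point. We give a short proof, with no induction on $d$, which shows moreover that $m^2\leq n$ is enough.

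We turn a linear form vanishing on these norms into a $1$-cocycle of a finite group, and trivialise the cocycle on the reduction graph of a stable model.
\end{abstract}

\section{Introduction}

For a variety $Z$ over a field $F$, let $\Nm_q(Z/F)$ be the subgroup of the Milnor $\KM$-group $\KM_q(F)$ generated by the norms from all finite extensions $F'/F$ with $Z(F')\neq\emptyset$. Following Kato and Kuzumaki \cite{KK}, one says that $F$ is $C_i^q$ if $\Nm_q(Z/F')=\KM_q(F')$ whenever $F'/F$ is finite and $Z\subseteq\mathbf{P}^n_{F'}$ is a hypersurface of degree $m$ with $m^i\leq n$. They conjectured that, for perfect $F$, this is equivalent to $\mathrm{cd}(F)\leq i+q$.

The conjecture fails for some specially constructed fields \cite{Mer,CTM}, but many of its instances hold for fields of arithmetic interest. Wittenberg \cite{Wit} established $C_1^1$ for $p$-adic fields and totally imaginary number fields. Izquierdo \cite{Izq18} settled the case of complex function fields, and Gambardella and Kartas \cite{GK} that of iterated Laurent series over them. The $C_2^2$ property for function fields of $p$-adic curves is the first main theorem of Izquierdo and Lucchini Arteche \cite{ILA}. The main theorem of \cite{Gam} is the following generalisation, of which we give a new proof.

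\begin{thmalpha}\label{thmA}
For $d\geq1$, every finite extension of $\mathbf{Q}_p(\!(t_2)\!)\cdots(\!(t_d)\!)(x)$ is $C_{d+1}^{d+1}$.
\end{thmalpha}

\noindent The argument of \cite{Gam} runs several inductions on $d$ starting from \cite{ILA}. It computes Tate-Shafarevich groups by patching and Bloch-Ogus theory, applies Poitou-Tate duality to motivic complexes attached to multinorm tori, and needs two d\'evissages and the Gabber-de Jong alteration theorem. We use none of these steps, and no result of \cite{Gam} or \cite{ILA}.\footnote{In particular we do not need the invariance of the genus of the reduction graph under unramified extensions, asserted in \cite[Remark 2.1]{Gam}. It fails for an elliptic curve over $\mathbf{Q}_p$ with non-split multiplicative reduction: the graph is a tree, and acquires a loop over the unramified quadratic extension.} Our main inputs are general theorems: the norm residue isomorphism, duality with coefficients in $\mathbf{Z}/\ell$, stable reduction of curves, Kuhlmann's Ax-Kochen-Ershov principle, and Jarden's theorems on random Galois automorphisms.

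Here is the idea. By duality, a linear form on $\KM_{d+1}(K)/\ell$ that kills the norms from $Z$ is a $1$-cocycle whose values are functions on the closed points of a curve, taken modulo constants. Tsen's theorem lets us normalise these functions so that they vanish at fixed points. Points of $Z$ over suitable henselian fields show that the normalised functions form a true cocycle on the stabiliser of each vertex of the reduction graph. Shapiro's lemma then finishes the proof.

One further lemma lowers the exponent from $d+1$ to $2$.

\begin{thmalpha}\label{thmB}
The fields in Theorem \ref{thmA} are $C_2^{d+1}$.
\end{thmalpha}

\noindent This contains the cases $j\geq1$ of \cite[Theorem C]{Gam}, without their hypothesis on the curve. We do not treat the case $j=0$, which concerns the $C_1^{d+1}$ property.

Several ideas are borrowed. The study of norm groups by duality comes from \cite{Izq18,ILA,Gam}, and the use of Euler characteristics from \cite{Wit}. Tame fields were brought to these questions by Kartas \cite{Kar} and Gambardella-Kartas \cite{GK}. Proposition \ref{C1} and Lemma \ref{inertia} follow from their work, and we prove them only for completeness. Covers of a curve built from its reduction graph appear in Saito's class field theory \cite{Sai}. What is new is the cocycle argument in Steps 3 to 5 of Section \ref{main}.

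\section{Preliminaries and notation}

We write $G_F$ for the absolute Galois group of a field $F$. The letter $\ell$ denotes a prime, possibly equal to $p$, and $\Lambda:=\mathbf{Z}/\ell$. An \textit{$\ell$-element} of a profinite group is an element of a pro-$\ell$ subgroup.

\subsection*{Higher local fields and curves}
Throughout, $k$ is a $d$-local field with $d\geq 1$. Its successive residue fields are $k=k^{(0)},k^{(1)},\dots,k^{(d)}$, where $k^{(d-1)}$ is $p$-adic and $k^{(d)}$ is finite. We give $k$ its henselian valuation of rank $d$. This valuation extends uniquely to $\bar k$, with residue field $\Fpbar$.

A \textit{curve} is a smooth projective connected $k$-curve $X$, and $X_{(0)}$ is its set of closed points. We fix a geometrically integral curve $C$ with function field $K$. Each field in Theorem \ref{thmA} is of this form.

A valuation on the function field of a curve is \textit{of Gauss type} if it extends that of $k$ and its residue field is transcendental over $k^{(d)}$. If $x$ has transcendental residue, the valuation restricts to the Gauss valuation on $k(x)$. Its residue field is therefore a global field.

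\subsection*{Diophantine properties}
A field is $C_i$ if every hypersurface of degree $m$ in $\mathbf{P}^n$ with $m^i\leq n$ has a rational point. An extension of transcendence degree $j$ of a $C_i$ field is $C_{i+j}$ (Tsen-Lang-Nagata, \cite{Lang,Nag}). The maximal unramified extension of a complete discretely valued field with perfect residue field is $C_1$ \cite[Theorem 12]{Lang}. A henselian discretely valued field with $C_i$ residue field of characteristic $0$ is $C_{i+1}$ \cite{Gre}.

A field is \textit{PAC} if every geometrically integral variety over it has a rational point. We use the following facts.
\begin{enumerate}
\item[(P1)] Infinite algebraic extensions of finite fields are PAC, and so are algebraic extensions of PAC fields. A PAC field is existentially closed in each of its regular extensions \cite[11.2.4, 11.2.5, 11.3.5]{FJ}.
\item[(P2)] If $\kappa$ is a global field, then almost every $s$-tuple in $G_\kappa^s$, for the Haar measure, generates a free profinite group of rank $s$ whose fixed field is PAC \cite[18.5.6, 18.6.1]{FJ}.
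\end{enumerate}

\subsection*{Tame fields}
\begin{defi*}
A field $M$ of characteristic $0$ with a non-trivial henselian valuation is \textit{admissible} if $G_M$ is a pro-$\ell$ group, its inertia subgroup is trivial, and the residue field of $M$ is PAC.
\end{defi*}

\begin{example}\label{frob}
If an $\ell$-element $\sigma\in G_k$ acts non-trivially on $\Fpbar$, then $\bar k^{\sigma}$ is admissible. Indeed, $G_{\mathbf{F}_p}$ is torsion-free, so the closed subgroup generated by $\sigma$ is isomorphic to $\mathbf{Z}_\ell$ and acts faithfully on $\Fpbar$. The residue field is infinite, hence PAC by (P1).
\end{example}

Kuhlmann's theorem \cite[Theorem 1.4]{Kuh} says that a tame field is existentially closed in a valued extension as soon as the same holds for the value groups and for the residue fields. We use it in the following form.

\begin{lemma}\label{AKE}
Let $M$ be admissible with residue field $\kappa$. Let $M'/M$ be a valued extension such that $\kappa$ is algebraically closed in the residue field of $M'$. Then every $M$-variety with an $M'$-point has an $M$-point.
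\end{lemma}
\begin{proof}
The extension $\overline M/M$ is unramified. So $M$ is tame, $\kappa$ is perfect and the value group is divisible. A non-trivial divisible ordered abelian group is existentially closed in every ordered abelian group containing it, and (P1) takes care of the residue fields.
\end{proof}

\subsection*{Duality}
Let $X$ be a curve with function field $F$, and $U\subseteq X$ a non-empty open subset. The groups $\HH^i_c(U,\Lambda)$ are finite, and Poincar\'e duality combined with local duality gives a perfect pairing \cite[2.1]{Izq16}
\[\HH^{d+1}(U,\Lambda(d+1))\times\HH^2_c(U,\Lambda)\to\Lambda .\]
For this pairing, the trace along a finite \'etale map is adjoint to pull-back. The norm residue isomorphism $\KM_{d+1}(F)/\ell\simeq\HH^{d+1}(F,\Lambda(d+1))$ of \cite{Voe} takes norms to traces. Passing to the limit over $U$, we obtain
\begin{equation}\label{dual}
\Hom(\KM_{d+1}(F),\Lambda)\simeq\varprojlim_U\HH^2_c(U,\Lambda),
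\end{equation}
where composing with a norm map on the left corresponds to pulling back on the right.

\subsection*{Shapiro's lemma}
Let $\Delta$ be a finite group, $T$ a $\Delta$-set and $B$ a $\Delta$-module. We write $B^T$ for the module of all maps $T\to B$, and $\Delta_t$ for the stabiliser of $t\in T$. Shapiro's lemma, applied to each orbit, shows that
\begin{equation}\label{shapiro}
\HH^1(\Delta,B^T)\to\prod_{t\in T}\HH^1(\Delta_t,B)\quad\text{is injective.}
\end{equation}
A family $(a_\sigma)_{\sigma\in\Delta}$ in $\Lambda^T$ \textit{vanishes at fixed points} if $a_\sigma(t)=0$ whenever $\sigma t=t$. By \eqref{shapiro}, a cocycle that vanishes at fixed points is a coboundary.

\section{Cohomological constructions}

In this section we attach to each curve a module that controls norms, and we construct elements of this module from a graph.

For a curve $X$, set
\[A(X):=\varprojlim_{U}\HH^1_c(U,\Lambda).\]
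For $U\neq X$, the group $\HH^1_c(U,\Lambda)$ classifies $\Lambda$-torsors on $X$ with a section over $X\setminus U$, and such pairs have no non-trivial automorphisms. Thus $A(X)$ is the group of isomorphism classes of \textit{$\Lambda$-torsors on $X$ with a section over every closed point}. The classes with trivial underlying torsor form the subgroup
\[A^0(X):=\Lambda^{X_{(0)}}/\Lambda\]
of functions modulo constants. We write $[a]$ for the class of a function $a$.

Let $X^+\to X$ be the maximal connected abelian \'etale cover of exponent dividing $\ell$. It is finite because $\HH^1(X,\Lambda)$ is finite. Pull-back sends $A(X)$ into $A^0(X^+)$, and if $X$ is a Galois cover of another curve, so is $X^+$.

\begin{prop}\label{cocycle}
Let $D\to X$ be a Galois \'etale cover of curves, with function fields $E/F$ and group $\Delta$. Then
\[\HH^1(\Delta,A(D))\simeq\{\varphi\in\Hom(\KM_{d+1}(F),\Lambda)\mid\varphi\circ\Nm_{E/F}=0\}.\]
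For a second such cover $D'\to X'$ with $F\subseteq F'$ and $E\subseteq E'$ inside $\overline F$, the pull-back of cocycles corresponds to $\varphi\mapsto\varphi\circ\Nm_{F'/F}$.
\end{prop}
\begin{proof}
Let $U\subsetneq X$ be open and non-empty, with preimage $U_D$ in $D$. Since $\HH^0_c(U_D,\Lambda)=0$, the Hochschild-Serre spectral sequence gives a functorial exact sequence
\[0\to\HH^1(\Delta,\HH^1_c(U_D,\Lambda))\to\HH^2_c(U,\Lambda)\to\HH^2_c(U_D,\Lambda).\]
Cofiltered limits of finite groups are exact, so we may pass to the limit over $U$ and apply \eqref{dual}.
\end{proof}

For an oriented graph with vertex set $V$ and edge set $\mathcal E$, let $e^0$ and $e^1$ be the ends of an edge $e$. Define $\delta:\Lambda^V\to\Lambda^{\mathcal E}$ by $\delta f(e)=f(e^1)-f(e^0)$.

\begin{prop}\label{graph}
Let $D\to C$ be a Galois \'etale cover of curves, with function fields $E/K$ and group $\Delta$. There are an oriented graph $(V,\mathcal E)$ with an action of $\Delta$, an equivariant map $r:D_{(0)}\to V$ and an equivariant homomorphism $\theta:\Lambda^{\mathcal E}\to A(D)$ such that
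\begin{enumerate}
\item[(a)] $\theta(\delta f)=[f\circ r]$ for every $f\in\Lambda^V$;
\item[(b)] the stabiliser of each vertex fixes a valuation of Gauss type on $E$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\overline D$ be the smooth projective $\bar k$-curve with function field $\bar kE$. Set $\Pi=\Gal(\bar kE/K)$ and $\Pi_0=\Gal(\bar kE/E)$. Mark $\overline D$ with a finite $\Pi$-stable set of at least three points. The marked curve has a unique stable model $\mathcal D$ over the valuation ring $\mathcal O$ of $\bar k$, because the moduli stack of stable pointed curves is proper \cite{Knu}; see also \cite{Tem}. By uniqueness, $\Pi$ acts on $\mathcal D$.

Let $Y$ be the closed fibre of $\mathcal D$, $\widetilde Y$ its normalisation and $N$ its set of nodes. Form the reduction graph $(\overline V,\overline{\mathcal E})$. Its vertices are the irreducible components and the nodes of $Y$. Its edges are the points $e\in\widetilde Y$ above $N$, with $e^0$ the component of $e$ and $e^1$ the node below $e$. For $P\in\overline D(\bar k)$, let $r(P)$ be the specialisation of $P$ if this is a node, and the component containing the specialisation otherwise.

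Given $u\in\Lambda^{\overline{\mathcal E}}$, glue $\widetilde Y\times\Lambda$ to $N\times\Lambda$ by identifying $(e,\lambda)$ with $(e^1,\lambda-u(e))$. The result is a $\Lambda$-torsor on $Y$ with a distinguished point $(y,0)$ above each closed point $y$. Since $\mathcal O$ is henselian, the torsor extends uniquely to $\mathcal D$ \cite[Tag 0A48]{Stacks}, and the distinguished points lift uniquely to sections over the points of $\mathcal D(\mathcal O)=\overline D(\bar k)$. This defines a $\Pi$-equivariant homomorphism $\theta:\Lambda^{\overline{\mathcal E}}\to A(\overline D)$, where $A(\overline D)$ is defined as for curves over $k$. If $u=\delta f$, translating by $f(x)$ above each vertex $x$ trivialises the torsor and takes the section over $P$ to $f(r(P))$. Hence $\theta(\delta f)=[f\circ r]$.

The Hochschild-Serre spectral sequence and the vanishing of $\HH^0_c$ give $A(D)=A(\overline D)^{\Pi_0}$. Setting $V=\overline V/\Pi_0$ and $\mathcal E=\overline{\mathcal E}/\Pi_0$ and taking $\Pi_0$-invariants, we obtain $r$ and $\theta$ satisfying (a).

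For (b), it suffices to attach to each element of $\overline V$, equivariantly, a valuation ring of $\bar kE$ that dominates $\mathcal O$ and has transcendental residue field. For a component, take the local ring of $\mathcal D$ at its generic point. At a node, $\mathcal D$ is \'etale locally given by $\xi\eta=\varpi^2$ with $0\neq\varpi\in\mathcal O$. The ideal $(\xi,\eta,\varpi)$ is intrinsic, since $(\xi,\eta)$ is the first Fitting ideal of $\Omega^1_{\mathcal D/\mathcal O}$ and has quotient $\mathcal O/\varpi^2$. Blowing it up replaces the node by a single component, whose generic point lies in the smooth chart $(\xi/\varpi)(\eta/\varpi)=1$. Take the local ring at that point.
\end{proof}

\section{The \texorpdfstring{$C_{d+1}^{d+1}$}{C(d+1,d+1)} property for curves over \texorpdfstring{$d$}{d}-local fields}\label{main}

Theorems \ref{thmA} and \ref{thmB} both follow from the next statement.

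\begin{thm}\label{criterion}
Let $Z\subseteq\mathbf{P}^n_K$ be a hypersurface of degree $m\leq n$. Assume that $Z(\bar k^\sigma K)\neq\emptyset$ for every prime $\ell$ and every $\ell$-element $\sigma\in G_k$. Then $\Nm_{d+1}(Z/K)=\KM_{d+1}(K)$.
\end{thm}

\subsection*{Step 1: Finding points over admissible fields}

The following proposition is a consequence of \cite[Theorem C]{GK} and \cite[\S3]{Wit}. The proof follows the method of \cite{Kar,GK}.

\begin{prop}\label{C1}
Every admissible field $M$ is $C_1$.
\end{prop}
\begin{proof}
Let $\mathcal O$ be the valuation ring of $M$ and $\kappa$ its residue field. A hypersurface $W\subseteq\mathbf{P}^n_M$ of degree at most $n$ has $\chi(W,\mathcal O_W)=1$. Consider the cofiltered system of flat projective $\mathcal O$-models $\mathcal W$ of $W$. Finitely generated torsion-free $\mathcal O$-modules are free, so the closed fibre $Y$ of a model has the same Hilbert polynomial as its generic fibre. Thus $\chi(Y,\mathcal O_Y)=1$.

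For a point $y$ of the scheme $Y$, let $i(y)$ be the degree over $\kappa$ of the algebraic closure of $\kappa$ in $\kappa(y)$. For any proper $\kappa$-scheme $Y$, the gcd of the $i(y)$ divides $\chi(Y,\mathcal O_Y)$; this is \cite[Proposition 3.3]{Wit}, proved by normalisation and induction on the dimension. Here each $i(y)$ is a power of $\ell$, so the set $\{y\in Y\mid i(y)=1\}$ is non-empty. It is closed in the constructible topology, because a polynomial over $\kappa$ with a root in $\kappa(y)$ has a root on a dense open subset of $\overline{\{y\}}$. Morphisms of models preserve these sets. By compactness there is a compatible family of points $y_{\mathcal W}$ with $i(y_{\mathcal W})=1$.

The local ring $R:=\varinjlim\mathcal O_{\mathcal W,y_{\mathcal W}}$ is flat over $\mathcal O$ and dominates it, and $\kappa$ is algebraically closed in its residue field. Let $\varepsilon$ range over $\mathcal O\setminus\{0\}$. Every ideal $(a,b,\varepsilon)$ of $R$ is principal: it comes from an ideal sheaf of finite type containing $\varepsilon$ on some model, and the blow-up of that sheaf is again a model. In a local ring, a principal ideal is generated by one member of any finite generating set. So an element outside
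\[\mathfrak p:=\bigcap_\varepsilon\varepsilon R\]
divides some $\varepsilon$. Conversely, no divisor of an $\varepsilon$ lies in $\mathfrak p$, by flatness and because $\mathcal O$ is not a field. It follows that $\mathfrak p$ is prime, that $\mathfrak p\cap\mathcal O=0$, and that of any two elements outside $\mathfrak p$ one divides the other. Hence $R/\mathfrak p$ is a valuation ring dominating $\mathcal O$. Its fraction field $M'$ satisfies $W(M')\neq\emptyset$, and Lemma \ref{AKE} gives $W(M)\neq\emptyset$.
\end{proof}

\subsection*{Step 2: Decomposition groups of valuations of Gauss type}

\begin{lemma}\label{lift}
Let $E/K$ be a finite Galois extension whose group $\Delta$ is an $\ell$-group. Let $v$ be a valuation of Gauss type on $E$, extended to $\overline K$, and let $G_v\subseteq G_K$ be its decomposition group. There is a closed subgroup $H\subseteq G_v$ that maps onto $\Delta_v$ and has an admissible fixed field.
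\end{lemma}
\begin{proof}
Let $\kappa$ be the residue field of $K$ at $v$, and $s=\#\Delta_v$. The tuples in $G_v^s$ lifting a given enumeration of $\Delta_v$ have positive measure, and $G_v\to G_\kappa$ is surjective. So one of these tuples has an image in $G_\kappa^s$ as in (P2). The closed subgroup $H_0$ that it generates has $s$ generators and maps onto a free profinite subgroup of rank $s$ of $G_\kappa$. Finitely generated profinite groups are Hopfian, so $H_0\to G_\kappa$ is injective. Take for $H$ a Sylow pro-$\ell$ subgroup of $H_0$. It maps onto $\Delta_v$ and meets inertia trivially, and the residue field of $\overline K^H$ is PAC by (P1).
\end{proof}

\begin{lemma}\label{fixed}
Let $X$ be a curve with function field $F$, and $\sigma$ a $k$-automorphism of $F$ of $\ell$-power order. If $\sigma$ fixes a valuation $v$ of Gauss type, then it fixes a closed point of $X$.
\end{lemma}
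\begin{proof}
Extend $v$ to $\overline F$, and let $S$ be a Sylow pro-$\ell$ subgroup of its decomposition group in $\Gal(\overline F/F^\sigma)$. Then $S$ maps onto $\langle\sigma\rangle$. Its image in $G_{\mathbf{F}_p}$ is infinite, since the residue field of $F^\sigma$ is a global field. Hence $\sigma$ has a lift $\tau\in S$ acting non-trivially on $\Fpbar$.

By Example \ref{frob}, the field $M:=\bar k^\tau$ is admissible and $\tau$ generates $G_M\simeq\mathbf{Z}_\ell$. The residue field of $M':=\overline F^\tau$ is fixed by $\tau$, so $M'/M$ satisfies the hypothesis of Lemma \ref{AKE}. Let $\sigma^*$ be the automorphism of $X$ induced by $\sigma$. Twisting by $\sigma^*$ gives an $M$-form of $X_M$ whose points over $M$ (resp.\ $M'$) are the solutions of $\tau(P)=\sigma^*(P)$ in $X(\bar k)$ (resp.\ $X(\overline F)$). The generic point of $X$ gives a solution in $X(\overline F)$. So there is a solution in $X(\bar k)$, and $\sigma$ fixes the closed point below it.
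\end{proof}

\subsection*{Step 3: From a linear form to a normalised cocycle}

We begin the proof of Theorem \ref{criterion}. The group $\KM_{d+1}(K)/\Nm_{d+1}(Z/K)$ is killed by the degree of any closed point of $Z$. It is therefore enough to fix a prime $\ell$ and a homomorphism
\[\varphi:\KM_{d+1}(K)\to\Lambda\]
vanishing on $\Nm_{d+1}(Z/K)$, and to show that $\varphi=0$.

By hypothesis, a Sylow pro-$\ell$ subgroup $S$ of $G_k$ is covered by the stabilisers of the points of $Z(\bar kK)$. These are open, so finitely many points suffice. Choose a finite Galois extension $k'/k$ such that those points are defined over $k'K$, and let $k_1\subseteq k'$ be the fixed field of $S$. As $[k_1:k]$ is prime to $\ell$, the norm $\Nm_{k_1K/K}$ is surjective modulo $\ell$. We may thus replace $k$ by $k_1$ and $\varphi$ by $\varphi\circ\Nm_{k_1K/K}$. Now $\Gamma:=\Gal(k'/k)$ is an $\ell$-group, and each $\gamma\in\Gamma$ fixes a point of $Z(k'K)$.

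Consequently $\varphi$ kills the norms from $(k'K)^\gamma$ for every $\gamma\in\Gamma$. By Proposition \ref{cocycle}, it is given by a cocycle $\Gamma\to A(C_{k'})$ that is a coboundary on every cyclic subgroup. Set $D:=(C_{k'})^+$, let $E$ be its function field, and let $\Delta:=\Gal(E/K)$, which is an $\ell$-group. Pulling back to $D$, we find that $\varphi$ is given by a cocycle
\[c:\Delta\to A^0(D)\subseteq A(D)\qquad\text{with}\qquad c_\sigma\in(\sigma-1)A^0(D)\ \text{ for all }\sigma\in\Delta .\]
Write $c_\sigma=[a_\sigma]$ with $a_\sigma\in(\sigma-1)\Lambda^{D_{(0)}}$. Then \textit{the family $(a_\sigma)$ vanishes at fixed points}. So far, it satisfies the cocycle relation only up to constants.

\subsection*{Step 4: Solving the problem at each vertex}

\begin{lemma}\label{local}
For every valuation $v$ of Gauss type on $E$, the restriction of $c$ to $\Delta_v$ is a coboundary in $A^0(D)$.
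\end{lemma}
\begin{proof}
Choose $H$ as in Lemma \ref{lift}. Since $m\leq n$, Proposition \ref{C1} gives a finite extension $K'/K$ inside $\overline K^H$ with $Z(K')\neq\emptyset$. Then $\varphi\circ\Nm_{K'/K}=0$. Let $D'$ be the curve with function field $EK'$. By Proposition \ref{cocycle}, the pull-back of $c$ to $\Gal(EK'/K')$ is a coboundary in $A(D')$.

Let $g:D'^+\to D$ be the natural map. The group $H\subseteq G_{K'}$ acts on $D'^+$, and $A(D')$ pulls back into $A^0(D'^+)$. Hence there is a function $b$ on the closed points of $D'^+$ such that
\[a_\sigma\circ g-(\sigma b-b)\quad\text{is constant for every }\sigma\in H.\]
Each $\sigma\in H$ fixes $v$, so it fixes a closed point of $D'^+$ by Lemma \ref{fixed}. Both $a_\sigma\circ g$ and $\sigma b-b$ vanish at that point, so the constant is zero. Since $g$ and $H\to\Delta_v$ are surjective, $(a_\sigma)_{\sigma\in\Delta_v}$ is a cocycle in $\Lambda^{D_{(0)}}$. It vanishes at fixed points, so it is a coboundary.
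\end{proof}

\subsection*{Step 5: Gluing along the reduction graph}

Take $(V,\mathcal E)$, $r$ and $\theta$ from Proposition \ref{graph}. By property (b) and Lemma \ref{local}, $c$ is a coboundary in $A^0(D)$ on the stabiliser of each vertex. By \eqref{shapiro}, it becomes a coboundary under the diagonal embedding of $A^0(D)$ in $A^0(D)^V=\Lambda^{V\times D_{(0)}}/\Lambda^V$. In other words, there are $b\in\Lambda^{V\times D_{(0)}}$ and $f_\sigma\in\Lambda^V$ such that
\begin{equation}\label{key}
a_\sigma(P)-f_\sigma(x)=(\sigma b-b)(x,P)\qquad(\sigma\in\Delta,\ x\in V,\ P\in D_{(0)}).
\end{equation}
We use this identity three times.
\begin{enumerate}
\item If $\sigma$ fixes $x$, then it also fixes some $P$, by (b) and Lemma \ref{fixed}. Then \eqref{key} gives $f_\sigma(x)=0$. An element fixing an edge fixes both of its ends, so $(\delta f_\sigma)$ vanishes at fixed points.
\item Subtracting the identities \eqref{key} for the two ends of an edge shows that $(\delta f_\sigma)$ is a coboundary in the larger module $\Lambda^{\mathcal E\times D_{(0)}}$. In particular it is a cocycle in $\Lambda^{\mathcal E}$. By the first item, it is a coboundary in $\Lambda^{\mathcal E}$.
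\item Taking $x=r(P)$ shows that $(a_\sigma-f_\sigma\circ r)$ is the coboundary of $P\mapsto b(r(P),P)$. So $c$ is cohomologous to $\sigma\mapsto[f_\sigma\circ r]$, which equals $\theta(\delta f_\sigma)$ by (a).
\end{enumerate}
The last two items show that $c$ is a coboundary in $A(D)$. Hence $\varphi=0$ by Proposition \ref{cocycle}, and Theorem \ref{criterion} is proved.\qed

\subsection*{Deducing the \texorpdfstring{$C_{d+1}^{d+1}$}{C(d+1,d+1)} property}

\begin{proof}[Proof of Theorem \ref{thmA}]
The class of fields $K$ under consideration is closed under finite extensions. So it suffices to check the hypothesis of Theorem \ref{criterion} when $m^{d+1}\leq n$. Let $\sigma\in G_k$ be an $\ell$-element. If it acts non-trivially on $\Fpbar$, then $\bar k^\sigma$ is $C_1$ by Example \ref{frob} and Proposition \ref{C1}. Otherwise $\bar k^\sigma$ contains the maximal extension of $k$ that is unramified for the rank $d$ valuation, and that field is $C_d$ by the theorems of Lang and Greenberg. In both cases $\bar k^\sigma K$ is $C_{d+1}$ by Tsen-Lang-Nagata, so $Z(\bar k^\sigma K)\neq\emptyset$.
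\end{proof}

\section{About the \texorpdfstring{$C_2^{d+1}$}{C(2,d+1)} property}

The exponent $d+1$ was needed only for the elements of inertia. For these, the following special case of \cite[Theorem A(2)]{GK} improves on Greenberg's theorem. We use the classical Ax-Kochen-Ershov theorem, also contained in \cite[Theorem 1.4]{Kuh}: two henselian fields with non-trivial divisible value groups and elementarily equivalent residue fields of characteristic $0$ are elementarily equivalent.

\begin{lemma}\label{inertia}
If an $\ell$-element $\sigma\in G_k$ acts trivially on $\Fpbar$, then $M:=\bar k^\sigma$ is $C_1$.
\end{lemma}
\begin{proof}
We may assume $\sigma\neq1$. Let $i\leq d-1$ be the largest index such that $\sigma$ acts non-trivially on $\overline{k^{(i)}}$, and let $F$ be its fixed field there. Then $F$ has characteristic $0$ and contains the maximal unramified extension of the complete discretely valued field $k^{(i)}$. So $F$ is $C_1$ by Lang's theorem. If $i=0$, then $M=F$.

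Suppose $i>0$. The group $G_{k^{(i)}}$ is torsion-free, so $G_M$ acts faithfully on $\overline{k^{(i)}}$. Thus the rank $i$ valuation of $M$ is henselian, with residue field $F$ and non-trivial divisible value group.

The field $F$ is itself henselian, with a value group lying between $\mathbf{Z}$ and $\mathbf{Q}$. Let $F^*$ be an ultrapower of $F$ for a non-principal ultrafilter on $\mathbf{N}$, and coarsen its valuation by the convex hull of $\mathbf{Z}$. The coarsened valuation is henselian and trivial on $F$, so its residue field $F_1$ has characteristic $0$. Its value group is non-trivial, and division with remainder shows that it is divisible. The Hahn series field $F^*(\!(t^{\mathbf{Q}})\!)$, with the composite valuation, is also henselian with residue field $F_1$ and divisible value group. Two applications of the Ax-Kochen-Ershov theorem give
\[M\equiv F^*(\!(t^{\mathbf{Q}})\!)\equiv F^*\equiv F\]
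as fields. The $C_1$ property is preserved by elementary equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Example \ref{frob}, Proposition \ref{C1} and Lemma \ref{inertia}, the field $\bar k^\sigma$ is $C_1$ for every $\ell$-element $\sigma\in G_k$. Hence $\bar k^\sigma K$ is $C_2$, and Theorem \ref{criterion} applies whenever $m^2\leq n$.
\end{proof}

\end{document}
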